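\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gap}{\textsc{Gap-EF-ICFD}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title{Tight Bounds for Approximately Envy-Free\\ Incomplete Connected Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Envy-Free Incomplete Connected Fair Division}, agents with additive valuations are to receive disjoint connected subsets of a graph, containing $p$ vertices in total, without envy. For $t$ agent types, Ajaykrishnan and Lokshtanov (FSTTCS 2025) gave a scheme that finds an $\varepsilon$-envy-free allocation whenever an envy-free one exists. Up to polynomial factors it takes time $(\frac1\varepsilon\log\frac p\varepsilon)^{\Oh(tp^2)}$. We give a deterministic scheme that takes time $2^{\Oh(p)}\,t^p\,(\frac1\varepsilon\log 2t)^{\min\{t,p\}}$, on general graphs and with numbers in binary.

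We also prove that the exponents of $t$ and of $1/\varepsilon$ are optimal up to constant factors, assuming only that $\mathrm{FPT}\ne\mathrm{W[1]}$. Under the same assumption, if bundles may be empty, then no approximation ratio is achievable in time fixed-parameter tractable in $p$ alone.
\end{abstract}

\section{Introduction}

When offices or plots of land are divided, each recipient usually wants a contiguous share. Bouveret et al.~\cite{BCEIP} modeled this by taking the items to be the vertices of a graph and requiring every bundle to be connected. Gahlawat and Zehavi~\cite{GZ} proposed the \emph{incomplete} version, in which exactly $p$ vertices are handed out and the rest are kept in reserve. As $p$ may be far smaller than the graph, it is the natural parameter.

Deciding whether an envy-free allocation of this kind exists is W[1]-hard parameterized by $p$ and the number of agents~\cite{GZ}, even with numbers in unary~\cite{AL}. Ajaykrishnan and Lokshtanov~\cite{AL} showed that the hardness disappears if envy by a factor $1+\varepsilon$ is allowed. They consider the following task, which we call \gap: find a valid $\varepsilon$-envy-free allocation, or correctly report that no valid envy-free allocation exists. They solve it on an instance $\I$ with $t$ agent types in time
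\[
\Big(\frac1\varepsilon\log\frac p\varepsilon\Big)^{\Oh(tp^2)}\,|\I|^{\Oh(1)}.
\]
We know of no later improvement. Their theorem raises two questions. Is the parameter $t$ needed at all? And what is the right dependence on $t$, $p$ and $\varepsilon$?

\subsection{Our Contribution}

We answer both questions. The complexity is governed by the quantity
\[
T=T(t,p,\varepsilon):=t^{\,p}\,\varepsilon^{-r},\qquad\text{where } r:=\min\{t,p\}.
\]
Up to polynomial factors, time $T^{1+o(1)}$ suffices as $t\to\infty$, and time $T^{o(1)}$ is impossible unless $\mathrm{FPT}=\mathrm{W[1]}$.

Following~\cite{AL}, we distinguish the \emph{optional} setting, where bundles may be empty, from the \emph{mandatory} setting of~\cite{GZ}, where they may not. In the mandatory setting one may assume $t\le p$, so the first question concerns the optional setting.

\begin{restatable}{theorem}{NoTypes}\label{thm:p}
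In the optional setting, \gap\ is W[1]-hard parameterized by $p$ for every $\varepsilon>0$, however large, even on stars or paths and with all values in $\{0,1\}$.
\end{restatable}

The next theorem bounds the running time from below. By (a) and (b), neither exponent of $T$ can be reduced by more than a constant factor. By (c), the mandatory setting has no scheme that is single-exponential in $p$.

\begin{restatable}{theorem}{Lower}\label{thm:lower}
Let $f$ and $\omega$ be computable functions, with $\omega$ positive, nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm{W[1]}$, in neither setting can \gap\ be solved in time
\begin{itemize}
\item[(a)] $f(t)\cdot t^{\,p/\omega(r)}\cdot|\I|^{\Oh(1)}$, even for $\varepsilon=1/2$;
\item[(b)] $f(t,p)\cdot\varepsilon^{-r/\omega(r)}\cdot|\I|^{\Oh(1)}$; or
\item[(c)] $p^{\,p/\omega(p)}\cdot|\I|^{\Oh(1)}$, even for $\varepsilon=1/2$.
\end{itemize}
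\end{restatable}

All three bounds come from one reduction, which works for all large $t$ and $p$ and all precisions (Lemma~\ref{lem:reduction}). It also bears on the constants. Multiplying either exponent of $T$ by a fixed $\beta<1$ would beat exhaustive search for constraint satisfaction of every arity, with a saving in the exponent that does not depend on the arity (Corollary~\ref{cor:sharp}).

Our main result is an algorithm that meets these bounds.

\begin{restatable}{theorem}{Scheme}\label{thm:scheme}
In both settings, for $0<\varepsilon\le1$ and numbers in binary, \gap\ can be solved deterministically in time
\[
2^{\Oh(p)}\cdot t^{\,p}\cdot\Big(\frac{\log 2t}{\varepsilon}\Big)^{\min\{t,p\}}\cdot|\I|^{\Oh(1)}.
\]
\end{restatable}

The degree in $1/\varepsilon$ thus drops from $\Oh(tp^2)$ to $\min\{t,p\}$. For fixed $\varepsilon$, the dependence on the parameters drops from $2^{\Oh(tp^2\log\log p)}$ to $2^{\Oh(p\log 2t)}$. For fixed $t$, the scheme is single-exponential in $p$ and polynomial in $1/\varepsilon$.

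Let us outline the algorithm. We keep the outer structure of~\cite{AL}, which builds on the house allocation algorithm of Gan et al.~\cite{GSV}. Color coding~\cite{AYZ} makes the bundles disjoint, and a vector of target utilities is lowered one entry at a time until all targets can be met. The expensive step in~\cite{AL} is to guess the approximate relative value of each allocated item to each agent. We guess no values. We keep one target for each of the at most $r$ types that receive something, and compute the approximate value vectors of all connected bundles by dynamic programming.

Two further steps bring the cost down to $T^{1+o(1)}$. We assemble each bundle in logarithmic depth and round each part on a grid proportional to its total value. This gives tables of size $\Oh(\varepsilon^{-1}\log 2p)^r$ in place of $\Oh(p/\varepsilon)^r$. We also recompute the table only when some target crosses a power of two, which avoids another factor of $1/\varepsilon$.

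\subsection{Related Work}

Deligkas et al.~\cite{DEGHO} studied the parameterized complexity of connected fair division when all items are allocated, and Bandopadhyay et al.~\cite{BDDHS} studied welfare objectives in that model. Bredereck et al.~\cite{BKLS} considered envy-free partial allocations without connectivity. The use of one target utility per type goes back to the algorithm for paths in~\cite{BCEIP}. Rounding along a balanced tree of convolutions is familiar from knapsack approximation (see, e.g.,~\cite{Chan}), and our balanced assembly of a bundle is a form of tree contraction~\cite{MR}.

Theorem~\ref{thm:p} adapts the standard reduction from \textsc{Clique} to \textsc{Hall Set}~\cite{GKOSS}. The part of our main reduction that exploits small $\varepsilon$ uses Behrend's spheres~\cite{Behrend} to check consistency by sums, as in~\cite{ALW,ABHS}, and lets agents holding one item enforce these sums, as in~\cite{AL}. Related bounds for multidimensional knapsack appear in~\cite{DKM,BDW}. They rest on the Exponential Time Hypothesis or its strong form. Recent preprints report a refutation of that hypothesis~\cite{Ant,OAI}, and nothing below depends on it. The link between parameterized intractability and exponential running times goes back to Abrahamson et al.~\cite{ADF}; see Molter~\cite{Molter} for recent running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W[1]}$.

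\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary unless a base is shown. Inequalities and floors of vectors are taken coordinatewise, and $\one$ is the all-ones vector. For a numerical or vector-valued function $x$ on vertices, $x(X)$ means $\sum_{v\in X}x(v)$.

An instance $\I=(G,A,\mathcal U,p)$ consists of a graph $G$ on $m$ vertices, a set $A$ of agents, valuations $\mathcal U=(u_i)_{i\in A}$ with $u_i:V(G)\to\mathbb Z_{\ge0}$, and an integer $p\in[m]$. Its bit length is $|\I|$. An allocation $\Pi=(\pi_i)_{i\in A}$ is \emph{valid} if
\begin{itemize}
\item the bundles $\pi_i\subseteq V(G)$ are pairwise disjoint and have $p$ vertices in total,
\item every nonempty bundle induces a connected subgraph, and
\item in the mandatory setting, no bundle is empty.
\end{itemize}
The \emph{utility} of agent $i$ is $u_i(\pi_i)$. The allocation is \emph{$\varepsilon$-envy-free} if $u_i(\pi_j)\le(1+\varepsilon)u_i(\pi_i)$ for all $i,j$, and \emph{envy-free} if this holds with $\varepsilon=0$. For any $\varepsilon$, an agent who values some allocated vertex positively must have a nonempty bundle.

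Agents with equal valuations have the same \emph{type}. The set of types is $\mathcal A$, and $t=|\mathcal A|$. Type $a$ has valuation $u_a$ and consists of $n_a$ agents. For background on parameterized complexity, including the W[1]-hardness of \textsc{Clique}, see~\cite{book}.

\begin{proposition}[\cite{NSS}]\label{prop:hash}
Given an $m$-element set $V$ and $p\in[m]$, one can list in time $2^{\Oh(p)}m^{\Oh(1)}$ a family of maps $V\to[p]$ such that every $p$-element subset of $V$ is mapped bijectively by one of them.
\end{proposition}

\section{Lower Bounds for \gap}\label{sec:lower}

We first show that the number of types cannot be dropped from the parameter.

\NoTypes*
\begin{proof}
Let $(H,k)$ be an instance of \textsc{Clique} with $k\ge2$, and put $p=k+\binom k2$. The items are the vertices and edges of $H$; we may assume there are at least $p$ of them. Let $G$ be any graph on the items. For each $v\in V(H)$, an agent $v$ values $v$ and its incident edges at $1$, and all other items at $0$. Another $\binom k2$ agents value every item at $1$.

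Given a $k$-clique, give each of its vertices to the corresponding agent, and one of its edges to each additional agent. This allocation is valid and envy-free.

Conversely, in a valid $\varepsilon$-envy-free allocation all additional agents have nonempty bundles. So the set $S\subseteq V(H)$ of other agents with nonempty bundles has size at most $k$. Every allocated item lies in $S\cup E(H[S])$. Hence $|S|+|E(H[S])|\ge k+\binom k2$, and $S$ is a $k$-clique.
\end{proof}

For the running-time bounds we reduce from the following problem.

\begin{definition}
For $g>k\ge2$, a \emph{$(g,k,D)$-CSP} has variables $1,\dots,g$ with domain $[D]$ and, for each set of $k$ variables, one constraint, given as a list of allowed tuples. It is \emph{satisfiable} if some assignment is allowed by all constraints.
\end{definition}

Finding a $g$-clique in a graph on $D$ vertices is a $(g,2,D)$-CSP. Our goal is the next lemma, in which $r=\min\{t,p\}$ and $T=t^p\varepsilon^{-r}$ refer to the given numbers $t,p,\varepsilon$.

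\begin{lemma}\label{lem:reduction}
There is a computable integer $C=C(g,\delta)$, for rational $\delta\in(0,1/2)$, with the following property. Suppose we are given a $(g,k,D)$-CSP and integers $t,p\ge C$ and $1/\varepsilon\ge2$ such that
\begin{itemize}
\item[(i)] $D^g\le T^{1/2-\delta}$, or
\item[(ii)] $D^g\le T^{1-\delta}$, and either $t\le p/C$ or $t\ge p^C$.
\end{itemize}
Then in time $T^{\Oh(k/g)}$, with an absolute implied constant, one can construct an instance $(G,A,\mathcal U,p)$ with at least $\sqrt r$ and at most $t$ types. It has a valid envy-free allocation if the CSP is satisfiable, and no valid $\varepsilon$-envy-free allocation otherwise. This holds in the optional setting, and in both settings if $t\le p$.
\end{lemma}

\subsection{The Reduction}

The CSP has $h=\binom gk$ constraints. Each variable occurs in $\lambda+1$ of them, where $\lambda=\binom{g-1}{k-1}-1\ge1$, and we call one of these its \emph{home}. Put
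\[
W=\max\{1,\lfloor 1/(3\lambda\varepsilon)\rfloor\},\qquad U=\lambda(W+1).
\]
Then $W=1$ or $\varepsilon U<1$. The construction uses positive integers $q,\ell,N,b,J$, which are chosen in Section~\ref{sec:choice}.

\paragraph{Encoding the domain.}
A \emph{word} is an array $y\in[q]^{[N]\times[\ell]}$. Put $\rank(y)=\sum_{\nu,l}y_{\nu,l}\,q^{(\nu-1)\ell+l}$, so that distinct words have distinct ranks. A \emph{routing} is a tuple $(y^1,\dots,y^q)$ of words such that $i\mapsto y^i_{\nu,l}$ is a permutation of $[q]$ for every $(\nu,l)$. There are $(q!)^{N\ell}$ routings. Since rank is linear, $\sum_i\rank(y^i)$ is the same for all of them.

By pigeonhole, there is a set $Z\subseteq[W]^b$ of at least $W^{b-2}/b$ points with the same Euclidean norm. We will ensure that
\begin{align}
D&\le (q!)^{N\ell}\,J^b\,W^{b-2}/b,\label{eq:code}\\
p&\ge p_0:=gq\big(N(\ell+3)+1\big)+(h+4)+q\ell+gb.\label{eq:p}
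\end{align}
Using~\eqref{eq:code}, encode the elements of $[D]$ by distinct triples, each consisting of a routing, a \emph{label} in $[J]^b$ and a \emph{point} in $Z$. The three parts will be checked by different agents. They account, respectively, for the cost of keeping bundles disjoint, the cost of choosing who is served, and the cost of precision.

\paragraph{The graph.}
A \emph{ladder} is a graph whose vertices are divided into layers, with all edges between consecutive layers and no others. The graph $G$ has the following parts.
\begin{itemize}
\item For each variable $\gamma$ and $\nu\in[N]$, there is a ladder $(\gamma,\nu)$ with $\ell$ layers. Each layer has $q$ vertices, called \emph{tokens} and numbered $1,\dots,q$.
\item For each variable $\gamma$, each $i\in[q]$ and each word $y$, there is a \emph{kit} $(\gamma,i,y)$. It consists of $N+1$ isolated vertices, called \emph{spares}, and $2N$ vertices of degree one, called \emph{terminals}. For each $\nu\in[N]$, it has a left terminal attached to token $y_{\nu,1}$ of the first layer of ladder $(\gamma,\nu)$, and a right terminal attached to token $y_{\nu,\ell}$ of the last layer.
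\item The \emph{constraint ladder} has one layer per constraint, whose vertices are the allowed tuples, followed by $p-p_0$ layers with one vertex each. It has one kit, consisting of two isolated spares, a left terminal adjacent to the whole first layer, and a right terminal adjacent to the whole last layer.
\item Each guard and each meter, defined below, has an isolated \emph{private} vertex.
\end{itemize}

\paragraph{The agents.}
The first two kinds of types below are \emph{ranked}. A ranked type owns some kits and ignores some vertices, which it values at $0$. It arranges the remaining vertices in a sequence of \emph{classes}: each of its own kits is a class, and every other vertex is a class by itself. Let $B=8p$. A vertex in the $c$-th class has value $B^c$, except that a spare of one of the type's own kits has value $2B^c$.
\begin{itemize}
\item The \emph{router} $(\gamma,i)$, for $\gamma\in[g]$ and $i\in[q]$, is a ranked type with $2N+1$ agents. It ignores all tokens. It owns the kits $(\gamma,i,y)$ and orders them by increasing $\rank(y)$. If a tuple assigns to $\gamma$ a value whose routing has $i$-th word $y$, then the tuple is placed before kit $(\gamma,i,y)$ and after the router's kits of smaller rank. All remaining classes come before the router's first kit.
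\item The \emph{verifier} is a ranked type with three agents. It ignores the layers of the constraint ladder, owns the kit of that ladder, and places this kit last.
\item The \emph{guard} $(l,j)$, for $l\in[\ell]$ and $j\in[q]$, is a single agent. It gives value $1$ to its private vertex, to the verifier's spares, and to token $j$ of layer $l$ in every ladder $(\gamma,\nu)$. It also gives value $1$ to the $\nu$-th left terminal of kit $(\gamma,i,y)$ whenever $y_{\nu,l}\ne j$.
\item The \emph{meter} $(\gamma,s,j)$, for $\gamma\in[g]$, $s\in[b]$ and $j\in[J]$, is a single agent. It values its private vertex at $U$. Suppose a tuple assigns to $\gamma$ a value with point $z$ and with $s$-th label entry $j$. The meter values this tuple at $\lambda z_s$ if it belongs to the home of $\gamma$, and at $W+1-z_s$ otherwise. Both numbers lie in $[U]$.
\end{itemize}
Guards and meters value all other vertices at $0$. The number of types is
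\[
t_0=gq+1+q\ell+gbJ.
\]

\subsection{Proof of Correctness}

We will use the fact that, for a ranked type, any $p$ vertices that are ignored or come before class $c$ are together worth at most $2pB^{c-1}=B^c/4$.

\begin{lemma}\label{lem:yes}
If the CSP is satisfiable, there is a valid envy-free allocation in the optional setting. If $J=1$, it has no empty bundle.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. If the value of $\gamma$ has routing $(y^1,\dots,y^q)$, then router $(\gamma,i)$ uses kit $(\gamma,i,y^i)$. Of its agents, $N+1$ take one spare each. For each $\nu$, another agent takes the kit's two terminals at ladder $(\gamma,\nu)$ and token $y^i_{\nu,l}$ of each layer $l$. By the definition of a routing these paths are disjoint.

Two agents of the verifier take its spares. The third takes its terminals, the tuples used by the assignment, and the $p-p_0$ extra vertices. Every guard takes its private vertex. So does meter $(\gamma,s,j)$ if the value of $\gamma$ has $s$-th label entry $j$. The other meters get nothing. Exactly $p$ vertices are allocated.

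Suppose a ranked type uses the kit in its class $c$. All its agents have utility $2B^c$. Every allocated vertex outside that kit is ignored or comes earlier, so these agents envy nobody. A guard values each router path at exactly $1$, and every other bundle at most $1$. A meter with an empty bundle values no allocated vertex. Any other meter values the verifier's path at $\lambda z_s+\lambda(W+1-z_s)=U$, its own bundle at $U$, and all other bundles at $0$.
\end{proof}

For the converse, fix a valid $\varepsilon$-envy-free allocation in the optional setting. Recall that $\varepsilon\le1/2$.

\begin{lemma}\label{lem:kit}
For every ranked type, the last class containing an allocated vertex is one of its own kits. Each spare of this kit, and each pair of its terminals at a common ladder, is held by a different agent of the type.
\end{lemma}
\begin{proof}
Consider a ranked type that values some allocated vertex positively. It has $2N'+1$ agents, where $N'\in\{1,N\}$, and each of its kits has $2N'$ terminals and $N'+1$ spares. Let $c$ be its last class containing an allocated vertex. All its agents have utility at least $\frac23B^c>\frac14B^c$, so each holds a vertex of class $c$. This class is therefore not a singleton, so it is one of the type's kits. As there are only $2N'$ terminals, one of the agents holds a spare.

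It follows that all agents of the type have utility at least $\frac43B^c>\frac54B^c$. So each holds a spare or at least two terminals of the kit. By counting, $N'+1$ agents hold one spare each and $N'$ agents hold two terminals each. By connectivity, two terminals in one bundle are attached to the same ladder.

It remains to show that every ranked type values some allocated vertex positively. Tokens are positive for the verifier and all other vertices are positive for the routers, so this holds for at least one ranked type. By the above, a spare is allocated, and spares are positive for all ranked types.
\end{proof}

\begin{lemma}\label{lem:no}
If a valid $\varepsilon$-envy-free allocation exists, then the CSP is satisfiable.
\end{lemma}
\begin{proof}
A connected set containing a left and a right terminal meets every layer of their ladder. By Lemma~\ref{lem:kit}, each router thus holds at least $N(\ell+3)+1$ vertices, and the verifier holds at least $h+4+p-p_0$. Every guard has a nonempty bundle, since the verifier's spares are allocated. For every $(\gamma,s)$, some meter $(\gamma,s,j)$ has a nonempty bundle, since a tuple of the home of $\gamma$ is allocated.

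These lower bounds add up to $p$, so all are attained. Hence each router path has exactly one token per layer, and the verifier's path has exactly one tuple per constraint. Each guard has one vertex. For each $(\gamma,s)$, exactly one meter $(\gamma,s,j)$ has a nonempty bundle, and that bundle is a single vertex.

Fix a variable $\gamma$. The verifier's tuples assign $\lambda+1$ values to $\gamma$. It suffices to show that these values have the same label, point and routing.

\emph{Labels.} If two labels differed in entry $s$, then two meters $(\gamma,s,\cdot)$ would need nonempty bundles.

\emph{Points.} There is nothing to prove if $W=1$, so assume $\varepsilon U<1$. Let $z^0$ be the point in the home of $\gamma$, and let $z^1,\dots,z^\lambda$ be the others. For each $s$, the meter $(\gamma,s,\cdot)$ with a nonempty bundle has utility at most $U$. Its value for the verifier's path is an integer less than $U+1$, so
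\[
\lambda z^0_s+\sum_{i=1}^\lambda(W+1-z^i_s)\le\lambda(W+1).
\]
Thus $\sum_{i\ge1}z^i\ge\lambda z^0$. The points have equal norms and positive entries, so
\[
\sum_{i=1}^{\lambda}\|z^i-z^0\|_2^2=2\lambda\|z^0\|_2^2-2\Big\langle\sum_{i=1}^{\lambda}z^i,\,z^0\Big\rangle\le0.
\]

\emph{Routings.} Let $(\gamma,i,y^i)$ be the kit given by Lemma~\ref{lem:kit} for router $(\gamma,i)$. Suppose its path in ladder $(\gamma,\nu)$ used a token $j\ne y^i_{\nu,l}$ in layer $l$. Then guard $(l,j)$ would value this path at $2$ while having utility at most $1$, which is impossible. So the paths follow the words, and since they are disjoint, $(y^1,\dots,y^q)$ is a routing.

Let $(\hat y^1,\dots,\hat y^q)$ be the routing that one of the verifier's tuples assigns to $\gamma$. This tuple is allocated, so router $(\gamma,i)$ places it before kit $(\gamma,i,y^i)$. Hence $\rank(\hat y^i)\le\rank(y^i)$ for every $i$. All routings have the same sum of ranks, so $\hat y^i=y^i$ for every $i$.
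\end{proof}

\subsection{Choice of Parameters}\label{sec:choice}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Put $\eta=\delta/4$, $\ell=\lceil4/\eta\rceil$ and $E=\log(1/\varepsilon)$, so that $\log T=p\log t+rE$. Until the last paragraph of the proof, implied constants may depend on $g$ and $\delta$, and $o(\cdot)$ refers to $C\to\infty$. All estimates are effective and uniform in $t,p,\varepsilon$, so a suitable $C$ is computable.

Let $\Gamma$ be $g$ times the logarithm of the right side of~\eqref{eq:code}. Then \eqref{eq:code} says that $\Gamma\ge\log D^g$. We have $\log q!\ge q\log q-2q$ and $E-\Oh(1)\le\log W\le E$. Therefore, provided that $p_0\le p$ and $gb\le r$,
\[
\Gamma\ge gN\ell q\log q+gb(\log J+E)-\Oh(p+E),
\]
and the error term is $o(\log T)$. We use one of two choices.

\emph{Choice A.} Given $t'\le r$ with $t'\to\infty$ and $t'=o(p)$, put
\[
J=1,\qquad b=\Big\lfloor\frac{(1-2\eta)t'}{g}\Big\rfloor,\qquad q=\Big\lfloor\frac{\eta t'}{g+\ell}\Big\rfloor,\qquad N=\Big\lfloor\frac{(1-\eta)p}{gq(\ell+4)}\Big\rfloor.
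\]
Then $t_0\le(1-\eta)t'+1\le t$ and $p_0\le(1-\eta)p+t'+\Oh(1)\le p$. Also $gN\ell q\ge(1-\eta)^2p-\Oh(t')$ and $\log q=\log t'-\Oh(1)$. Hence
\[
\Gamma\ge(1-2\eta)(p\log t'+t'E)-o(\log T).
\]

\emph{Choice B.} Put $q=N=1$, $b=\lfloor(1-2\eta)r/g\rfloor$ and $J=\lfloor t/r\rfloor$. Then $t_0\le(1-2\eta)t+\Oh(1)\le t$ and $p_0\le(1-2\eta)p+\Oh(1)\le p$, and
\[
\Gamma\ge(1-2\eta)\,r\big(\log(t/r)+E\big)-o(\log T).
\]

In case (ii), use Choice A with $t'=t$ if $t\le p/C$, and Choice B if $t\ge p^C$. Either way $\Gamma\ge(1-\delta)\log T$. In case (i), note that
\[
\log T=p\log r+r\big(\log(t/r)+E\big).
\]
If the first summand is the larger, use Choice A with $t'=\lfloor r/\log r\rfloor$. Otherwise use Choice B. This gives $\Gamma\ge(1/2-\delta)\log T$.

In all cases \eqref{eq:code} and~\eqref{eq:p} hold, $t_0\ge gb\ge\sqrt r$, and $J=1$ if $t\le p$. Correctness follows from Lemmas~\ref{lem:yes} and~\ref{lem:no}.

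Finally, let $\Delta=(q!)^{N\ell}(JW)^b$. This bounds the number of words, the number of triples, and $D$. Since $q,J\le t$ and $gN\ell q+gb\le p$, we have $\Delta^g\le T$. For large $C$ we also have $p,t\le T^{1/g}$. The values of ranked types have $\Oh(m\log p)$ bits. So the construction takes time $(\Delta^k+p+t)^{\Oh(1)}=T^{\Oh(k/g)}$, with absolute constants.
\end{proof}

\Lower*
\begin{proof}
We decide whether a graph on $D$ vertices has a clique of size $g\ge3$. Compute a perfect square $r_0\ge\max\{4,C(g,1/4)\}$ with $\omega(\sqrt{r_0})\ge g$. Start with $t=p=r_0$ and $\varepsilon=1/2$, and repeat the following step until $T\ge D^{4g}$: for (a), increase $p$ by one; for (b), halve $\varepsilon$; for (c), increase both $t$ and $p$ by one. A step at most squares $T$, so in the end $T^{1/g}\le(2r_0)^{r_0}D^8$.

Apply Lemma~\ref{lem:reduction}(i) with $k=2$ and $\delta=1/4$. As $t\le p$, it applies to both settings, and it takes time $T^{\Oh(1/g)}$. In the resulting instance, both $p$ and the number of types are at least $\sqrt{r_0}$, so the relevant value of $\omega$ is at least $g$. In (a) and (b) the arguments of $f$ are at most $r_0$. The assumed algorithm therefore runs in time $T^{\Oh(1/g)}$ times a computable function of $g$. It returns an allocation if and only if the clique exists. Hence \textsc{Clique} is fixed-parameter tractable.
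\end{proof}

\begin{corollary}\label{cor:sharp}
Let $0<\beta<\beta'$. Suppose that, in either setting, \gap\ can be solved in time $2^{\Oh(p)}t^{\beta p}|\I|^{\Oh(1)}$ for $\varepsilon=1/2$, or in time $f(t,p)\,\varepsilon^{-\beta r}|\I|^{\Oh(1)}$. Then for every $k\ge2$ and every sufficiently large fixed $g$, a $(g,k,D)$-CSP can be decided in time $\Oh(D^{\beta'g})$.
\end{corollary}
\begin{proof}
Choose $\delta$ with $(\beta+2\delta)/(1-\delta)\le\beta'$. Take $g$ so large that the construction time in Lemma~\ref{lem:reduction} and the factor $|\I|^{\Oh(1)}$ are $\Oh(T^\delta)$. Fix $t\ge C(g,\delta)$ so large that the factor $2^{\Oh(p)}$ is at most $t^{\delta p}$. Start with $p=Ct$ and $\varepsilon=1/2$. Increase $p$ in the first case, or halve $\varepsilon$ in the second, until $T^{1-\delta}\ge D^g$. Each step multiplies $T$ by a constant, so $T=\Oh(D^{g/(1-\delta)})$. By Lemma~\ref{lem:reduction}(ii), the CSP is decided in time $\Oh(T^{\beta+2\delta})$.
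\end{proof}

These bounds also hold for connected graphs. Add a universal vertex and make it the verifier's last class. By the first step in the proof of Lemma~\ref{lem:kit}, it is never allocated.

\section{Approximation Scheme Parameterized by $p$ and $t$}\label{sec:algo}

Given a coloring $\chi$ of the vertices with colors from $[p]$ and a set $S\subseteq[p]$, an \emph{$S$-set} is a vertex set that $\chi$ maps bijectively onto $S$. The next lemma supplies the table used by the algorithm. We prove it at the end of the section.

\begin{restatable}{lemma}{TableLemma}\label{lem:table}
Let $H$ be a graph, $\chi:V(H)\to[p]$, $x:V(H)\to\mathbb Q_{\ge0}^d$, and $K$ a positive integer. Call $y$ an \emph{estimate} of $X\subseteq V(H)$ if $y\le x(X)\le y+2\cdot\one$. In time $3^p\cdot\Oh(K\log2p)^d$ times a polynomial in the input length and $p$, one can compute sets $L(S)\subseteq\{0,\dots,K\}^d$, for all nonempty $S\subseteq[p]$, such that
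\begin{itemize}
\item[(a)] every connected $S$-set $X$ with $x(X)\le K\one$ has an estimate in $L(S)$, and
\item[(b)] every $y\in L(S)$ is an estimate of a connected $S$-set, which can be found from $S$ and $y$ within the same time bound.
\end{itemize}
\end{restatable}

Let $M\ge1$ be the maximum of $1$ and all values $u_i(v)$. Utilities are integers not exceeding $pM$, so a $\frac1{pM+1}$-envy-free allocation is envy-free. We may therefore assume $\varepsilon\ge\frac1{pM+1}$. Put $K=2\lceil5/\varepsilon\rceil+4$.

\begin{definition}
A \emph{profile} is a pair of maps $\chi:V(G)\to[p]$ and $\psi:[p]\to\mathcal A$. In the mandatory setting we require $\psi$ to be onto. Write $S_a=\psi^{-1}(a)$, and call the types in $R=\psi([p])$ \emph{active}. An allocation \emph{respects} the profile if, for every type $a$, the union of the bundles of its agents is an $S_a$-set.
\end{definition}

The number $d=|R|$ of active types is at most $r=\min\{t,p\}$.

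\begin{definition}
A \emph{level} is either the pair $(0,0)$ or a pair of integers $(\sigma,j)$ with $\sigma\in\{1,2,4,\dots,2^{\lceil\log pM\rceil}\}$ and $K/2<j\le K$. Levels are ordered by their \emph{values} $\sigma j/K$, which are distinct. A \emph{target vector} $\bar\mu$ gives a level $\mu_a=(\sigma_a,j_a)$ to each active type $a$.
\end{definition}

In an envy-free allocation $\Pi^*$, all agents of type $a$ have the same utility $u^*_a$. Let $\mu^*_a$ be the lowest level whose value is at least $u^*_a$. If $u_a^*=0$, this is $(0,0)$. Otherwise it is $(\sigma,\lceil Ku^*_a/\sigma\rceil)$, where $\sigma$ is the least power of two with $\sigma\ge u^*_a$.

\begin{lemma}\label{lem:descent}
Given a profile, in time $3^p\cdot\Oh(\varepsilon^{-1}\log2p)^d\cdot|\I|^{\Oh(1)}$ one can find a valid $\varepsilon$-envy-free allocation, or correctly report that no valid envy-free allocation respects the profile.
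\end{lemma}
\begin{proof}
Consider a target vector $\bar\mu$, and write $\bar\sigma=(\sigma_a)_{a\in R}$ and $\bar\jmath=(j_a)_{a\in R}$. Call a type \emph{null} if it is inactive or has $\sigma_a=0$. Obtain $H$ from $G$ by deleting every vertex that a null type values positively. For $a\in R$, put $x_a(v)=Ku_a(v)/\sigma_a$ if $\sigma_a>0$, and $x_a(v)=0$ otherwise. Let $L$ be the table of Lemma~\ref{lem:table} for $H,\chi,x,K$. It depends on $\bar\sigma$ but not on $\bar\jmath$.

For $a\in R$, a nonempty set $S\subseteq S_a$ is \emph{good} for $a$ if $L(S)$ contains a vector $y$ with
\[
y\le\bar\jmath\qquad\text{and}\qquad y_a\ge j_a-3.
\]
The empty set is good for $a$ if the setting is optional and $\sigma_a=0$. Type $a$ \emph{passes} if $S_a$ is a disjoint union of $n_a$ sets that are good for $a$.

\begin{claim}\label{cl:sound}
If every active type passes, we can construct a valid $\varepsilon$-envy-free allocation.
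\end{claim}
\begin{proof}
Assign the $n_a$ good sets to the agents of type $a$. For each nonempty one, use Lemma~\ref{lem:table}(b) to turn the vector $y$ into a connected bundle in $H$. All other bundles are empty. Each color is used exactly once, so the allocation is valid.

A null type values every bundle at $0$. For any other type $a$, every bundle $X$ has $x_a(X)\le j_a+2$, and the bundles of its own agents have $x_a(X)\ge j_a-3$. Since $j_a-3\ge K/2-2\ge5/\varepsilon$, the ratio of these bounds is at most $1+\varepsilon$.
\end{proof}

\begin{claim}\label{cl:complete}
Let $\Pi^*$ be a valid envy-free allocation that respects the profile. If $\bar\mu\ge\bar\mu^*$ and $\mu_a=\mu^*_a$, then $a$ passes.
\end{claim}
\begin{proof}
Null types have utility $0$ in $\Pi^*$, so they value no allocated vertex, and all bundles lie in $H$. By envy-freeness, every bundle $X$ satisfies $u_{a'}(X)\le u^*_{a'}\le\sigma_{a'}j_{a'}/K$ for all $a'\in R$. Hence $x(X)\le\bar\jmath\le K\one$.

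Let $X$ be the bundle of an agent of type $a$. As $\mu_a=\mu^*_a$, we have $x_a(X)\ge j_a-1$. If $X\ne\emptyset$, the estimate given by Lemma~\ref{lem:table}(a) shows that $\chi(X)$ is good. If $X=\emptyset$, then the setting is optional and $u_a^*=0$, so $\sigma_a=0$ and $\emptyset$ is good. These $n_a$ color sets partition $S_a$.
\end{proof}

\emph{Algorithm:} Start with every target at the highest level. If all active types pass, return the allocation of Claim~\ref{cl:sound}. Otherwise choose a type that fails. If its level is $(0,0)$, report that no valid envy-free allocation respects the profile. If not, lower its target to the next level and repeat.

Suppose that a valid envy-free $\Pi^*$ respects the profile. Initially $\bar\mu\ge\bar\mu^*$. By Claim~\ref{cl:complete}, a type $a$ that fails has $\mu_a>\mu^*_a$. So the inequality $\bar\mu\ge\bar\mu^*$ is maintained, and the negative answer is never given. This proves correctness.

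There are $\Oh(dK\log 2pM)$ rounds, but $\bar\sigma$ changes only $\Oh(d\log2pM)$ times, and only then do we recompute $L$. Store each $L(S)$ as a Boolean array. Testing whether $S$ is good inspects at most $4(K+1)^{d-1}$ entries, because $j_a-3\le y_a\le j_a$. Whether $a$ passes is then decided by dynamic programming over subsets in $\Oh(3^pn_a)$ steps. All tests together thus take time $3^p(K+1)^d|\I|^{\Oh(1)}$. The bound follows from Lemma~\ref{lem:table} and $K=\Oh(1/\varepsilon)$.
\end{proof}

We can now prove the main theorem.

\Scheme*
\begin{proof}
Run Lemma~\ref{lem:descent} on every profile $(\chi,\psi)$ with $\chi$ in the family of Proposition~\ref{prop:hash}. Return an allocation if one is found, and otherwise report that no valid envy-free allocation exists.

If $\Pi^*$ is valid and envy-free, then some $\chi$ in the family is bijective on its $p$ vertices. Let $\psi$ send each color to the type that holds the vertex of that color. Then $\Pi^*$ respects $(\chi,\psi)$, so an allocation is returned.

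There are at most $2^{\Oh(p)}t^pm^{\Oh(1)}$ profiles, and $d\le r\le p$. The running time is therefore
\[
2^{\Oh(p)}\,t^p\,(\varepsilon^{-1}\log2p)^r\,|\I|^{\Oh(1)}.
\]
If $t\le\sqrt p$, then $(\log2p)^r=2^{\Oh(p)}$. Otherwise $\log2p\le2\log2t$. In both cases we obtain the stated bound.
\end{proof}

It remains to construct the table.

\TableLemma*
\begin{proof}
We build triples $(X,s,s')$, called \emph{pieces}, from a vertex set $X$ and two vertices $s,s'$, called \emph{marks}. There are two rules.
\begin{itemize}
\item If $sv$ is an edge and $s'\in\{s,v\}$, then $(\{v\},s,s')$ is a piece. This derivation has height $1$.
\item Pieces $(X_1,s,z)$ and $(X_2,z,s')$ with $\chi(X_1)\cap\chi(X_2)=\emptyset$ can be \emph{merged} into $(X_1\cup X_2,s,s')$ or into $(X_1\cup X_2,s,s)$. The height is one more than the larger of the two heights.
\end{itemize}
By induction, in every piece $\chi$ is injective on $X$, the set $X\cup\{s\}$ is connected, and $s'\in X\cup\{s\}$.

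\begin{claim}\label{cl:balanced}
Let $F$ be a tree in $H$ with $N\ge1$ edges whose vertices have distinct colors, and let $s,s'\in V(F)$. Then $F(s,s'):=(V(F)\setminus\{s\},s,s')$ has a derivation of height at most $1+3\log_{3/2}N$.
\end{claim}
\begin{proof}
The case $N=1$ is the first rule, so let $N\ge2$. Each branch at a centroid $z$ of $F$ has at most $\lfloor(N+1)/2\rfloor\le2N/3$ edges. Collect branches, largest first, until they have at least $N/3$ edges. This splits $F$ into two trees $F_1,F_2$ that share only $z$ and have at most $2N/3$ edges each. Name them so that $s\in V(F_1)$. If $s'\in V(F_2)$, merge $F_1(s,z)$ with $F_2(z,s')$.

Otherwise, let $c$ be the vertex common to the three paths between $s$, $s'$ and $z$ in $F_1$. Split $F_1$ into trees $P\ni s$, $P'\ni s'$ and $P''\ni z$, any two of which share exactly the vertex $c$. Merge $P''(c,z)$ with $F_2(z,z)$ to get a piece with marks $(c,c)$. Merge $P(s,c)$ with the result to get marks $(s,c)$. Finally, merge this with $P'(c,s')$. If one of $P,P',P''$ has no edge, its two marks equal $c$ and its merge is skipped.

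We used at most three merges, starting from trees with at most $2N/3$ edges. The claim follows by induction.
\end{proof}

Put $h_0=1+3\lceil\log_{3/2}p\rceil$ and $Q=4Kh_0$. Give each vertex the \emph{mass}
\[
w(v)=1+\Big\lfloor\frac{p\,\|x(v)\|_1}{dK}\Big\rfloor.
\]
A set $X$ as in (a) has mass at most $2p$. For a mass $w$, define the grid step $\eta_w=w/(4ph_0)$. Each derivation has an integer \emph{signature} $y$. For the first rule it is $\lfloor x(v)/\eta_{w(v)}\rfloor$. For a merge of sets with masses $w_1,w_2$ and signatures $y_1,y_2$, it is
\[
y=\Big\lfloor\frac{w_1y_1}{w_1+w_2}\Big\rfloor+\Big\lfloor\frac{w_2y_2}{w_1+w_2}\Big\rfloor.
\]

\begin{claim}\label{cl:error}
If a derivation of $(X,s,s')$ has height at most $h$ and signature $y$, and $w=w(X)$, then $\|y\|_1\le dQ$ and $0\le x(X)-\eta_wy\le2h\eta_w\one$.
\end{claim}
\begin{proof}
For the first rule, $\|x(v)\|_1\le w(v)dK/p=dQ\,\eta_{w(v)}$, and rounding loses at most $\eta_{w(v)}$ per coordinate. In a merge, $y$ is nonnegative and at most a convex combination of $y_1$ and $y_2$, so the norm bound persists. The merge rounds both $\eta_{w_1}y_1$ and $\eta_{w_2}y_2$ down to multiples of $\eta_w$ and adds them. The error in each coordinate is thus nonnegative and at most $2(h-1)(\eta_{w_1}+\eta_{w_2})+2\eta_w=2h\eta_w$.
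\end{proof}

For $h\le h_0$ and $w\le2p$, the error in Claim~\ref{cl:error} is at most $1$. For such $h$ and $w$, let $Y[h,S,w,s,s']$ be the set of signatures of all derivations of height at most $h$ of pieces $(X,s,s')$ with $\chi(X)=S$ and $w(X)=w$. We compute these sets in order of increasing $h$, trying all splits of $S$ and $w$ and all choices of marks. Up to a polynomial factor there are $3^p$ such steps. Each rescales and rounds two sets of signatures and then forms their sumset.

All the vectors involved are nonnegative, integral and of $\ell_1$-norm at most $dQ$. They lie in the cubes $Qc+\{0,\dots,Q-1\}^d$ with $c\in\mathbb Z^d_{\ge0}$ and $\|c\|_1\le d$, and there are $\binom{2d}{d}\le4^d$ such cubes. For each pair of cubes, reading offsets as numbers in base $2Q$ reduces the sumset to one convolution of length $(2Q)^d$. With the fast Fourier transform, a step takes time $\Oh(Q)^d$ up to a polynomial factor.

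Finally, for $|S|\ge2$, let $L(S)$ consist of those vectors in $\{0,\dots,K\}^d$ that have the form
\[
\lfloor x(s)+\eta_wy\rfloor\qquad\text{with }\chi(s)\in S,\quad w\le 2p,\quad y\in Y[h_0,S\setminus\{\chi(s)\},w,s,s].
\]
For $|S|=1$, use the vectors $\lfloor x(s)\rfloor$ with $\chi(s)\in S$ instead. Both properties are clear in this case, so let $|S|\ge2$. If $y$ above comes from a piece $(X',s,s)$, then $X'\cup\{s\}$ is a connected $S$-set. By Claim~\ref{cl:error}, the displayed vector is an estimate of it. Tracing back through the table recovers $X'$, which proves (b). For (a), apply Claim~\ref{cl:balanced} to a spanning tree of $H[X]$ with any $s=s'\in X$. The resulting estimate is at most $x(X)\le K\one$, so it belongs to $L(S)$.
\end{proof}

\section{Concluding Remarks and Discussion}

We have shown that the parameter dependence of \gap\ is $t^p\varepsilon^{-\min\{t,p\}}$, up to constant factors in the exponents, unless $\mathrm{FPT}=\mathrm{W[1]}$. In the mandatory setting with fixed $\varepsilon\le1/2$, the dependence on $p$ alone is $p^{\Theta(p)}$.

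Three finer points remain open. First, Lemma~\ref{lem:reduction} preserves the exponent of $T$ up to a factor $1-\delta$ when $t\le p/C$ or $t\ge p^C$, but may lose a factor of about two in between, so a better constant may be possible in that range. Second, our lower bounds are asymptotic in $t$ and do not show that the factor $2^{\Oh(p)}$ is needed for any single value of $t$. Third, the routers in our reduction rely on the envy ratio being small. It would be interesting to know whether a larger constant ratio can be achieved in time $2^{\Oh(p)}|\I|^{\Oh(1)}$ in the mandatory setting.

\begin{thebibliography}{99}\small
\bibitem{ABHS} A. Abboud, K. Bringmann, D. Hermelin, and D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. In \emph{SODA}, 2019.
\bibitem{ALW} A. Abboud, K. Lewi, and R. Williams. Losing weight by gaining edges. In \emph{ESA}, 2014.
\bibitem{ADF} K. Abrahamson, R. Downey, and M. Fellows. Fixed-parameter tractability and completeness IV. \emph{Annals of Pure and Applied Logic}, 73, 1995.
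\bibitem{AL} Ajaykrishnan E S and D. Lokshtanov. Beyond exact fairness: Envy-free incomplete connected fair division. In \emph{FSTTCS}, 2025. arXiv:2512.22475.
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{Journal of the ACM}, 42, 1995.
\bibitem{BDDHS} S. Bandopadhyay, A. Datta, P. Dey, A. Hota, and A. Sahu. Fair, efficient and connected allocations on graphs. arXiv:2608.18703, 2026.
\bibitem{Behrend} F. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proceedings of the National Academy of Sciences}, 32, 1946.
\bibitem{BCEIP} S. Bouveret, K. Cechl\'arov\'a, E. Elkind, A. Igarashi, and D. Peters. Fair division of a graph. In \emph{IJCAI}, 2017.
\bibitem{BKLS} R. Bredereck, A. Kaczmarczyk, J. Luo, and B. Sun. Computing efficient envy-free partial allocations of indivisible goods. arXiv:2502.12644, 2025.
\bibitem{BDW} K. Bringmann, A. D\"urr, and K. W\c{e}grzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.
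\bibitem{Chan} T. M. Chan. Approximation schemes for 0-1 knapsack. In \emph{SOSA}, 2018.
\bibitem{Ant} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.
\bibitem{book} M. Cygan, F. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DEGHO} A. Deligkas, E. Eiben, R. Ganian, T. Hamm, and S. Ordyniak. The parameterized complexity of connected fair division. In \emph{IJCAI}, 2021.
\bibitem{DKM} I. Doron-Arad, A. Kulik, and P. Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv:2407.10146, 2024.
\bibitem{GZ} H. Gahlawat and M. Zehavi. Parameterized complexity of incomplete connected fair division. In \emph{FSTTCS}, 2023. arXiv:2310.01310.
\bibitem{GSV} J. Gan, W. Suksompong, and A. Voudouris. Envy-freeness in house allocation problems. \emph{Mathematical Social Sciences}, 101, 2019.
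\bibitem{GKOSS} S. Gaspers, E. J. Kim, S. Ordyniak, S. Saurabh, and S. Szeider. Don't be strict in local search! In \emph{AAAI}, 2012.
\bibitem{MR} G. Miller and J. Reif. Parallel tree contraction and its application. In \emph{FOCS}, 1985.
\bibitem{Molter} H. Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080, 2026.
\bibitem{NSS} M. Naor, L. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.
\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
\end{thebibliography}

\end{document}
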